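\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand\SL{\mathrm{SL}}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Generic thinness in $\SL_n(\ZZ)$ and the exact failure rate of ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose two or more elements at random among the $\gamma\in\SL_n(\ZZ)$ with $\|\gamma\|\le X$ and $\|\gamma^{-1}\|\le Y$. For $Y=X$, Fuchs and Rivin showed that they generate a thin free group with probability tending to $1$. We bound the probability of failure by $O(X^{-1})$ for even $n\ge4$, by $O(X^{-1/2})$ for odd $n$, and by $O(X^{-1}\log X)$ for $n=2$. We also treat unequal $X$ and $Y$: for $n=3,4$, any $Y\ge X$ with $Y=o(X^{n-1})$ gives generic thinness. For the Anosov property, which is what ping-pong produces, our estimate is sharp up to a constant for all $n$, $X$ and $Y$. Generic thinness in the usual Euclidean ball remains open for $n\geq 3$.
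\end{abstract}

\section{Introduction}

A subgroup of $\mathrm{GL}_n(\ZZ)$ is \emph{thin} when it has infinite index in the group of integer points of its Zariski closure.

Thin groups now occur throughout number theory (see \cite{Sa}), and one would like to know how often a few random integer matrices generate one. For matrices produced by long random walks this is well understood: the group is Zariski dense by Rivin \cite{Ri} and free by Aoun \cite{Ao}, outside an event of exponentially small probability.

Less is known when matrices are ordered by their operator norm $\|\cdot\|$. Put
$$B_{X,Y}=\{\gamma\in\SL_n(\ZZ)\;|\;\|\gamma\|\le X,\ \|\gamma^{-1}\|\le Y\}.$$
Since $\|\gamma^{-1}\|\le\|\gamma\|^{n-1}$ and inversion exchanges $X$ with $Y$, we always assume $X\le Y\le X^{n-1}$. The case $Y=X^{n-1}$ is the usual Euclidean ball, and $Y=X$ is the symmetrized ball. Fuchs and Rivin \cite[Theorem 1.1]{FR} showed that two random elements of the symmetrized ball generate a thin group with probability $1-o(1)$. For $n=2$, Bulinski, Ostafe and Shparlinski \cite{BOS} corrected the argument and proved that freeness fails with probability at most $X^{-1+o(1)}$ and at least $cX^{-1}$. For $n\ge3$ we know of no earlier rate of convergence, and of no earlier proof of genericity in an asymmetric ball.

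Let $\mu$ be the uniform probability measure on $k$-tuples $\mathbf g=(g_1,\dots,g_k)$ in $B_{X,Y}^k$, and let $\Gamma(\mathbf g)=\langle g_1,\dots,g_k\rangle$. Set
$$m=\lfloor n/2\rfloor,\qquad R=\max\Big\{1,\frac{X^{m+1}}{Y^{n-m-1}}\Big\},\qquad
\Delta=\begin{cases}R^{-1/2}&\text{if } n\ge3,\\ X^{-1}\log X&\text{if } n=2.\end{cases}$$
In the three theorems below, $X$ is large in terms of $n$, and all constants depend only on $n$.

\begin{thm}\label{main}
Let $n\ge2$, $k\ge2$ and $X\le Y\le X^{n-1}$. Then
$$\mu(\{\mathbf g\;|\;\Gamma(\mathbf g)\text{ is thin and free of rank }k\})=1-O(k^2\Delta).$$
Moreover, $\Gamma(\mathbf g)$ is Zariski dense in $\SL_n$ with probability $1-O(X^{-c})$ for some $c>0$.
\end{thm}

In the symmetrized ball, $\Delta=X^{-1}$ for even $n\ge4$ and $\Delta=X^{-1/2}$ for odd $n$, so $k$ may grow like a power of $X$. For $n=3$ and $n=4$ we have $R=X^{n-1}/Y$. In these dimensions, symmetrization can therefore be replaced by any bound on $\|\gamma^{-1}\|$ that beats the automatic one by a factor tending to infinity.

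The proof gives more than freeness. Write $\sigma_1\ge\dots\ge\sigma_n$ for the singular values. Call $\mathbf g$ \emph{$p$-Anosov} if, for some $c>0$ and $b>1$, every reduced word $w$ satisfies
\begin{equation}\label{anosov}
\sigma_p(w(\mathbf g))/\sigma_{p+1}(w(\mathbf g))\ge c\,b^{|w|},
\end{equation}
and \emph{Anosov} if this holds for some $1\le p<n$. By \cite{KLP,BPS} this is Labourie's notion of an Anosov representation of the free group. It is the property that ping-pong in $\mathbb P(\bigwedge^p\RR^n)$ detects, and for it our estimate is exact.

\begin{thm}\label{sharp}
Let $n\ge2$, $k\ge2$ and $X\le Y\le X^{n-1}$. Then
$$\Delta\ll\mu(\{\mathbf g\;|\;\mathbf g\text{ is not Anosov}\})\ll k^2\Delta.$$
In particular, for fixed $k$, Anosov tuples are generic if and only if $R\to\infty$.
\end{thm}

Both theorems hold for any other matrix norm, because $\Delta$ and $|B_{X,Y}|$ change by bounded factors when $X$ and $Y$ do (see Lemma~\ref{cover}).

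The statement one would most like to have is generic thinness in the usual ball for $n\ge3$, where $R=1$. We neither prove nor disprove it. For $n=3$ we can say what stands in the way.

\begin{thm}\label{three}
Let $n=3$ and $k=2$.
\begin{enumerate}
\item[(a)] With probability $\gg\Delta$, the group $\Gamma(\mathbf g)$ is Zariski dense and acts minimally on the flag manifold of $\RR^3$.
\item[(b)] If $Y=X^2$, then with probability $\gg1$ the pair $\mathbf g$ is a limit of pairs in $\SL_3(\RR)$ that satisfy a nontrivial relation.
\end{enumerate}
\end{thm}

By (b), no freeness criterion that is stable under real perturbation can apply to almost all pairs in the usual ball. As for (a), Dey and Hurtado \cite[Question 1.1]{DH} ask whether a finitely generated, Zariski dense, discrete subgroup of a higher rank simple group must be a lattice if it acts minimally on the flag manifold. To our knowledge this is open. If the answer is yes, then for $n=3$ thinness itself fails with probability $\asymp\Delta$, and it is not generic in the usual ball. Thus replacing $O(\Delta)$ by $o(\Delta)$ in Theorem~\ref{main} for $n=3$, in any range of $Y$, would answer their question in the negative.

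Following \cite{FR}, we play ping-pong in the middle exterior power. The new ingredient is a sharp count of those $\gamma$ whose attracting point is very near their own repelling hyperplane. We cut $\gamma$ at its midpoint, which turns the count into an incidence problem between the two halves. Midpoints in the cusp are handled by an incidence estimate that gains a power when $n\ge3$. There is no such gain when $n=2$, and this accounts for the logarithm.

The paper is arranged as follows. In Section~\ref{subgroups} we prove Theorem~\ref{main} and the upper bound in Theorem~\ref{sharp}, assuming the count just described. That count is carried out in Section~\ref{transversality}. Section~\ref{nonreal} gives the lower bound in Theorem~\ref{sharp}, Section~\ref{sl3} proves Theorem~\ref{three}, and Section~\ref{future} lists some remaining questions.

\section{Subgroups of $\SL_n(\ZZ)$}\label{subgroups}

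Let $G=\SL_n(\RR)$, $\Lambda=\SL_n(\ZZ)$ and $K=\mathrm{SO}_n(\RR)$, and let $\vol$ be Haar measure on $G$. Fix a compact symmetric neighborhood $U$ of $1$ with $U^2\cap\Lambda=\{1\}$. Implied constants may depend on auxiliary constants and compact sets, all of which are fixed in terms of $n$.

For $t\in\RR^n$ with $\sum t_i=0$, put $a_t=\mathrm{diag}(e^{t_1},\dots,e^{t_n})$, $|t|=\max|t_i|$, and
$$\alpha_p(t)=t_p-t_{p+1},\quad \omega_p(t)=t_1+\dots+t_p,\quad
2\rho(t)=\sum_{i<l}(t_i-t_l)=2\sum_{p=1}^{n-1}\omega_p(t).$$
Let $\mathfrak a^+$ be the cone where all $\alpha_p\ge0$. For each $g\in G$ fix a Cartan decomposition $g=\kappa_ga_{j(g)}\kappa_g'$ with $\kappa_g,\kappa'_g\in K$ and $j(g)\in\mathfrak a^+$. Then $j(g^{-1})=j(g)^*$, where $t^*=(-t_n,\dots,-t_1)$. Note that $\rho(t^*)=\rho(t)$ and $\alpha_p(t^*)=\alpha_{n-p}(t)$. In particular, $p$-Anosov and $(n-p)$-Anosov are the same condition.

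\subsection{Ping-pong}

We first explain why it is enough to produce Anosov tuples. Order the eigenvalues $\lambda_1,\dots,\lambda_n$ of a matrix by decreasing modulus.

\begin{lemma}\label{thin}
Let $\mathbf g\in\Lambda^k$ be $p$-Anosov, with $k\ge2$. Then $\Gamma(\mathbf g)$ is thin and free of rank $k$, and each of its nontrivial elements has $|\lambda_p|>|\lambda_{p+1}|$.
\end{lemma}

\begin{proof}
Apply (\ref{anosov}) to the powers of a nontrivial cyclically reduced word, and use $\sigma_p(g^r)^{1/r}\to|\lambda_p(g)|$. This gives the eigenvalue gap for that word and its conjugates. Hence $\Gamma=\Gamma(\mathbf g)$ is free of rank $k$ and has no nontrivial unipotent element.

Suppose that $\Gamma$ has finite index in $H(\ZZ)$, where $H$ is its Zariski closure. Every unipotent element of $H(\QQ)$ has a positive power in $\Gamma$, so it is trivial. Every $\QQ$-character of $H^0$ takes finitely many values on the Zariski dense subgroup $H^0(\ZZ)$, so it is trivial too. By Godement's criterion \cite{BH}, these two facts imply that $H(\ZZ)$ is cocompact in $H(\RR)$. Then $\Gamma$ acts freely, properly and cocompactly on the quotient of $H(\RR)$ by a maximal compact subgroup, and is the fundamental group of a closed aspherical manifold. As $\Gamma$ has cohomological dimension $1$, this manifold is a circle. That contradicts $k\ge2$.
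\end{proof}

Let $G$ act on the Euclidean space $\bigwedge^m\RR^n$, and let $\mathbf e=e_1\wedge\dots\wedge e_m$. Define
$$v(g)=\kappa_g\mathbf e,\qquad v'(g)=\kappa_g'^{-1}\mathbf e,\qquad
\delta(g)=e^{-\alpha_m(j(g))/2},$$
and put $\theta(g,h)=|\langle v'(g),v(h)\rangle|$. Thus $\theta(g,h)$ is the distance from the attracting point of $h$ to the repelling hyperplane of $g$. If $\delta(g)<1$, then $v(g)$ and $v'(g)$ are determined by $g$ up to sign. Write $\|g\|_p$ for the norm of $g$ on $\bigwedge^p\RR^n$. The Cartan decomposition gives
\begin{gather}
g\xi=\|g\|_m\big(\langle v'(g),\xi\rangle v(g)+\xi_1\big),\qquad
\xi_1\perp v(g),\quad\|\xi_1\|\le\delta(g)^2\|\xi\|,\label{rankone}\\
\delta(g)^2\|g\|_m^2=\|g\|_{m-1}\|g\|_{m+1}.\label{norms}
\end{gather}
The next lemma is a variant of the criterion of Breuillard and Gelander \cite{BG}. A \emph{letter} is one of the $2k$ symbols $g_i^{\pm1}$.

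\begin{lemma}\label{pingpong}
Suppose that
\begin{equation}\label{pp}
\theta(s,s')\ge2\delta(s)+2\delta(s')
\end{equation}
for all letters $s,s'$ such that $ss'$ is a reduced word. Then $\mathbf g$ is $m$-Anosov.
\end{lemma}

\begin{proof}
Call $\xi\ne0$ \emph{good for $s$} if $|\langle v'(s),\xi\rangle|\ge2\delta(s)\|\xi\|$. Suppose $\xi$ is good for $s'$. By (\ref{rankone}), $\|s'\xi\|\ge2\delta(s')\|s'\|_m\|\xi\|$, and the lines through $s'\xi$ and $v(s')$ make an angle of at most $\delta(s')/2$. By (\ref{pp}), $s'\xi$ is then good for every $s$ such that $ss'$ is reduced.

Let $w=s_1\cdots s_r$ be reduced. The vector $v'(s_r)$ is good for $s_r$, since $4\delta(s_r)\le\theta(s_r,s_r)\le1$. By induction, $\|w\|_m\ge\prod_i2\delta(s_i)\|s_i\|_m$. Now (\ref{norms}) and the submultiplicativity of $\|\cdot\|_{m\pm1}$ give $\sigma_m(w)/\sigma_{m+1}(w)=\delta(w)^{-2}\ge4^r$.
\end{proof}

\subsection{Singular values in $B_{X,Y}$}

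For $t\in\mathfrak a^+$ and $C\ge1$ define the shell
$$S(t,C)=\{g\in G\;|\;|j(g)-t|\le C\}.$$
In Cartan coordinates Haar measure has density $\prod_{i<l}\sinh(t_i-t_l)$, so $\vol S(t,C)\asymp_C e^{2\rho(t)}$. Multiplying $g$ on either side by an element of a fixed compact set changes $j(g)$ by $O(1)$. For any $x\in G$, the sets $Uy$ with $y\in\Lambda x$ are disjoint. Therefore, uniformly in $x$,
\begin{equation}\label{packing}
|\Lambda x\cap S(t,C)|\ll_C e^{2\rho(t)}.
\end{equation}

Lower bounds come from mixing, by the method of Margulis and of Eskin and McMullen \cite{EM}. The Howe--Moore theorem \cite{HM} says that, for $f_1,f_2\in L^2(\Lambda\backslash G)$, the integral $\int f_1(x)f_2(xg)\,dx$ tends to $\int f_1\int f_2/\vol(\Lambda\backslash G)$ as $g\to\infty$.

\begin{lemma}\label{mixing}
Let $W$ be a neighborhood of $1$ in $G$ and let $b\in K$. Then $|\Lambda\cap Wa_tbW|\gg_W e^{2\rho(t)}$ for all sufficiently large $t\in\mathfrak a^+$.
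\end{lemma}

\begin{proof}
We may assume that $W$ is small and symmetric. Put $g=a_tb$ and $f(\Lambda x)=|\Lambda x\cap W|$. For large $t$,
$$1\ll\int_{\Lambda\backslash G}f(x)f(xg)\,dx=\sum_{\gamma\in\Lambda}\vol\{x\in W\;|\;xg\in\gamma W\}.$$
Only $\gamma\in WgW$ contribute. If $x,x'$ lie in the same set on the right, then $x^{-1}x'\in W^2\cap gW^2g^{-1}$. A matrix in this intersection is near $1$, and its $(l,i)$ entry is $O(e^{t_l-t_i})$ for $i<l$. So each term is $O(e^{-2\rho(t)})$.
\end{proof}

The singular values of a typical element of $B_{X,Y}$ are described by the vector $\tau$ with
$$\omega_p(\tau)=\min\{p\log X,\ (n-p)\log Y\}\qquad(0\le p\le n).$$
We have $\tau_1=\log X$ and $\tau_n=-\log Y$. Taking second differences gives
$$\alpha_p(\tau)=\log(XY)\max\{0,1-|p-p_0|\},\qquad p_0=\frac{n\log Y}{\log(XY)}\ge\frac n2.$$
Hence $\tau\in\mathfrak a^+$, and
\begin{equation}\label{gaps}
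\alpha_p(\tau)=0\ \text{ for }p<m,\qquad \alpha_{n-m}(\tau)\ge\alpha_m(\tau)=\log R.
\end{equation}

\begin{lemma}\label{cover}
We have $|B_{X,Y}|\asymp e^{2\rho(\tau)}$. Moreover, $B_{X,Y}\cup B_{X,Y}^{-1}$ is covered by shells $S(t,1)$, $t\in T$, for a set $T\subset\mathfrak a^+$ with
$$\sum_{t\in T}e^{2\rho(t)}\ll|B_{X,Y}|,\qquad
\sum_{t\in T}e^{2\rho(t)-\alpha_m(t)/2}\ll R^{-1/2}|B_{X,Y}|.$$
\end{lemma}

\begin{proof}
Let $T_0$ be a maximal $1$-separated subset of
$$\{t\in\mathfrak a^+\;|\;t_1\le\log X,\ t_n\ge-\log Y\},$$
and let $T=T_0\cup T_0^*$. For $t\in T_0$, the coordinates $u_p=\omega_p(\tau-t)$ are nonnegative, and
$$2\rho(t)=2\rho(\tau)-2\sum_p u_p,\qquad \alpha_p(t)\ge\alpha_p(\tau)-2u_p.$$
Since $T_0$ is separated, $\sum_{t\in T_0}e^{-\sum u_p}\ll1$. By (\ref{gaps}), both displayed estimates of the lemma hold with $e^{2\rho(\tau)}$ in place of $|B_{X,Y}|$. Then (\ref{packing}) gives $|B_{X,Y}|\ll e^{2\rho(\tau)}$.

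For the reverse inequality take $t=(1-1/\log X)\tau=\tau+O(1)$. For a small fixed $W$ we have $\Lambda\cap Wa_tW\subset B_{X,Y}$, and Lemma~\ref{mixing} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The main estimate is the following, which we prove in Section~\ref{transversality}.

\begin{prop}\label{count}
Let $t\in\mathfrak a^+$ and $\eps\ge e^{-\alpha_m(t)/2}$.
\begin{enumerate}
\item[(a)] For each $\xi\in K\mathbf e$, the number of $\gamma\in\Lambda\cap S(t,1)$ with $|\langle\xi,v(\gamma)\rangle|\le\eps$ is $O(\eps e^{2\rho(t)})$.
\item[(b)] If $n\ge3$, the number of $\gamma\in\Lambda\cap S(t,1)$ with $\theta(\gamma,\gamma)\le\eps$ is $O(\eps e^{2\rho(t)})$. If $n=2$, this holds with an extra factor $1+\alpha_1(t)$.
\end{enumerate}
\end{prop}

We show that each of the fewer than $4k^2$ conditions (\ref{pp}) fails with probability $O(\Delta)$. Each letter is uniform in $B_{X,Y}$ or in $B_{X,Y}^{-1}$, and $\delta(g)\le3e^{-\alpha_m(t)/2}$ on $S(t,1)$.

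If $s$ and $s'$ are the same letter, apply (b) with $\eps=12e^{-\alpha_m(t)/2}$ and sum over $t\in T$. By Lemma~\ref{cover} the probability of failure is $O(\Delta)$. For $n=2$ we use here that $\alpha_1(t)\le2\log X$ and $R=X^2$.

Otherwise $s$ and $s'$ are independent. Fix $s$, apply (a) with $\xi=v'(s)$ and $\eps=2\delta(s)+6e^{-\alpha_m(t)/2}$, and sum over $t\in T$. The conditional probability of failure is $O(\delta(s)+R^{-1/2})$. The mean of $\delta(s)$ is $O(R^{-1/2})$, by (\ref{packing}) and Lemma~\ref{cover}.

Lemma~\ref{pingpong} now gives the upper bound in Theorem~\ref{sharp}, and Lemma~\ref{thin} gives the first assertion of Theorem~\ref{main}. The second follows by a standard reduction modulo a prime, as in \cite{Ri,GN}.

\begin{lemma}
The group $\langle g_1,g_2\rangle$ is Zariski dense in $\SL_n$ with probability $1-O(X^{-c})$.
\end{lemma}

\begin{proof}
Fix one Zariski dense pair in $\SL_n(\mathbb C)$. By Burnside's theorem there are words whose adjoint images at that pair form a basis of $\mathrm{End}(\mathfrak{sl}_n)$. The determinant of these images is a nonzero integer polynomial on $\SL_n\times\SL_n$. Multiply it by $\tr(g_1^N)-n$, where $N$ is a common multiple of the orders of the torsion elements of $\Lambda$, and call the product $F$. If $F(g_1,g_2)\ne0$, then $\langle g_1,g_2\rangle$ is infinite and irreducible on $\mathfrak{sl}_n(\mathbb C)$, so it is Zariski dense. By the Lang--Weil bound, $F$ vanishes on a proportion $O(1/q)$ of $\SL_n(\mathbb F_q)^2$ for large primes $q$.

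Let $\Lambda_q$ be the principal congruence subgroup of level $q$. For $K$-invariant $f_1,f_2\in L^2(\Lambda_q\backslash G)$, the error in the Howe--Moore theorem is $O(\|g\|^{-c_1}\|f_1\|_2\|f_2\|_2)$, uniformly in $q$, for some $0<c_1\le1$. See \cite{Se} for $n=2$ and \cite{Oh} for $n\ge3$. Take $V=KUK$, $\gamma_0\in\Lambda$, and
$$f_1(\Lambda_qx)=|\Lambda_qx\cap V|,\qquad f_2(\Lambda_qx)=|\Lambda_qx\cap\gamma_0V|.$$
These functions are uniformly bounded and have integral $\vol V$. Hence
$$\sum_{\gamma\in\Lambda_q\gamma_0}\vol\{x\in V\;|\;xg\in\gamma V\}\ll[\Lambda:\Lambda_q]^{-1}+\|g\|^{-c_1}.$$
Integrate over $g\in VS(t,1)V$. Each $\gamma\in S(t,1)$ contributes $(\vol V)^2$, so
$$|\Lambda_q\gamma_0\cap S(t,1)|\ll e^{2\rho(t)}\big([\Lambda:\Lambda_q]^{-1}+e^{-c_1t_1}\big).$$
Sum over $t\in T_0$ as in Lemma~\ref{cover}, using $t_1=\log X-u_1$. Each coset has probability $O([\Lambda:\Lambda_q]^{-1}+X^{-c_1})$. For $q\asymp X^{c_1/n^2}$ the first term dominates, so $F(g_1,g_2)=0$ has probability $O(1/q)$.
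\end{proof}

\section{Transversality}\label{transversality}

In this section we prove Proposition~\ref{count}. Let $\mathcal G$ be the Grassmannian $K\mathbf e/\pm1$, with its $K$-invariant probability measure $\nu$. We need two lemmas.

\begin{lemma}\label{stable}
For $g\in G$ and $u\in U$,
$$v(gu)=\pm v(g)+O(\delta(g)^2),\qquad v'(ug)=\pm v'(g)+O(\delta(g)^2).$$
\end{lemma}

\begin{proof}
We have $v(gu)=g\xi/\|gu\|_m$ with $\xi=uv'(gu)$ of bounded norm, and $\|gu\|_m\asymp\|g\|_m$. By (\ref{rankone}), the component of $v(gu)$ orthogonal to $v(g)$ is $O(\delta(g)^2)$. The second estimate follows by transposition.
\end{proof}

Part (b) of the next lemma is an instance of the classical principle that Radon transforms improve integrability; compare \cite{OS}. Put $\eta=1/12$ if $n\ge3$, and $\eta=0$ if $n=2$.

\begin{lemma}\label{incidence}
Let $\eps,\beta>0$.
\begin{enumerate}
\item[(a)] For every $v'\in\mathcal G$ we have $\nu\{v\;|\;|\langle v,v'\rangle|\le\eps\}\ll\eps$.
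\item[(b)] If $f,f':\mathcal G\to[0,1]$ have integrals at most $\beta$, then
$$\iint_{|\langle v,v'\rangle|\le\eps}f(v)f'(v')\,d\nu(v)\,d\nu(v')\ll\eps\beta^{1+\eta}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be independent uniform unit vectors in $\RR^n$. Let $v$ represent the span of $x_1,\dots,x_m$, and let $v'$ represent the orthogonal complement of $x_{m+1},\dots,x_n$. Then $v,v'$ are independent with law $\nu$, and
$$|\langle v,v'\rangle|=\frac{|\det(x_1,\dots,x_n)|}{\|x_1\wedge\dots\wedge x_m\|\,\|x_{m+1}\wedge\dots\wedge x_n\|}\ge|\det(x_1,\dots,x_n)|.$$
Let $d_i$ denote the length of the projection of a uniform unit vector to a fixed $i$-dimensional subspace. Then $\Pr(d_i\le r)\ll r^i$, so $\mathbb E\,d_i^{-3/2}<\infty$ for $i\ge2$. By Gram--Schmidt, $|\det(x_1,\dots,x_n)|$ is a product of independent copies of $d_1,\dots,d_n$. Conditioning on $d_2,\dots,d_n$ shows that it is at most $\eps$ with probability $O(\eps)$. Since $K$ is transitive on $\mathcal G$, this proves (a), and (b) follows for $n=2$.

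Now let $n\ge3$. We first claim that if $\phi,\psi:S^2\to[0,1]$ have means $\bar\phi,\bar\psi$, then
\begin{equation}\label{sphere}
I:=\iint_{|\langle\xi,\zeta\rangle|\le\eps}\phi(\xi)\psi(\zeta)\,d\xi\,d\zeta\ll\eps(\bar\phi\bar\psi)^{5/8}.
\end{equation}
The bands $|\langle\xi_1,\cdot\rangle|\le\eps$ and $|\langle\xi_2,\cdot\rangle|\le\eps$ meet in area $O(\eps^2/\|\xi_1\wedge\xi_2\|)$. By Cauchy--Schwarz in $\zeta$,
$$I^2\ll\bar\psi\,\eps^2\iint\frac{\phi(\xi_1)\phi(\xi_2)}{\|\xi_1\wedge\xi_2\|}\,d\xi_1\,d\xi_2\ll\bar\psi\,\eps^2\,\bar\phi^{3/2}.$$
In the last step we split the inner integral at $\|\xi_1\wedge\xi_2\|=\bar\phi^{1/2}$. Multiplying this by the bound with $\phi$ and $\psi$ exchanged gives (\ref{sphere}).

Let $F$ be the orthogonal complement of the $n-3$ vectors $x_2,\dots,x_{n-2}$. Almost surely $\dim F=3$. Let $\pi$ be the orthogonal projection to $F$. Choose unit vectors $\xi,\zeta\in F$, with $\xi$ parallel to $\pi x_1$ and $\zeta$ orthogonal to $\pi x_{n-1}$ and $\pi x_n$. Then $|\det(x_1,\dots,x_n)|=D\,|\langle\xi,\zeta\rangle|$, where
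$$D=\|x_2\wedge\dots\wedge x_{n-2}\|\;\|\pi x_1\|\;\|\pi x_{n-1}\wedge\pi x_n\|.$$
This is a product of independent variables of the form $d_i$ with $i\ge2$, so $\mathbb E\,D^{-3/2}<\infty$. Also $D$ is independent of $v$, because it is unchanged when all the $x_i$ are rotated together.

Apply a random rotation $b\in\mathrm{SO}(F)$ to $x_1$, and an independent one $b'$ to both $x_{n-1}$ and $x_n$. This preserves $F$, $D$ and the joint law of the $x_i$. Since $1\le m\le n-2$, the new $v$ depends only on $b$ and the new $v'$ only on $b'$, once the original $x_i$ are given.

We bound the expectation of $f(v)f'(v')$ on the event $D|\langle\xi,\zeta\rangle|\le\eps$ by splitting at $D=r$. Averaging over $b'$ shows that the part with $D\le r$ is at most
$$\eps\,\mathbb E\big[f(v)D^{-1}1_{D\le r}\big]\le\eps r^{1/2}\,\mathbb E\big[f(v)D^{-3/2}\big]\ll\eps r^{1/2}\beta.$$
On the other part, $|\langle\xi,\zeta\rangle|\le\eps/r$. Given the original $x_i$, let $\phi$ be the conditional expectation of $f(v)$ given $b\xi$, and let $\psi$ be that of $f'(v')$ given $b'\zeta$. Then $\mathbb E[\bar\phi\bar\psi]=\mathbb E[f(v)f'(v')]\le\beta^2$. By (\ref{sphere}) and Jensen's inequality, this part is $O(\eps r^{-1}\beta^{5/4})$. The choice $r=\beta^{1/6}$ proves (b).
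\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Shells are bi-$K$-invariant, so both $v$ and $v'$ push normalized Haar measure on a shell forward to $\nu$.

For (a), consider the disjoint sets $\gamma U$, where $\gamma$ runs over the elements being counted. By Lemma~\ref{stable} they lie in $\{g\in S(t,C)\;|\;|\langle\xi,v(g)\rangle|\le C\eps\}$ for a constant $C$. By Lemma~\ref{incidence}(a) this set has volume $O(\eps e^{2\rho(t)})$.

For (b), let $N$ be the number to be bounded, and put
$$E(C)=\{(y,z)\in S(t/2,C)\times S(t/2,C)\;|\;\theta(z,y)\le C\eps\}.$$
On $S(t/2,C)$ we have $\delta(g)^2\ll_C e^{-\alpha_m(t)/2}\le\eps$. By Lemma~\ref{stable}, for each $C$ there is therefore a $C'$ such that
\begin{equation}\label{thicken}
(y,z)\in E(C)\quad\Longrightarrow\quad yU\times Uz\subset E(C').
\end{equation}

\emph{Cutting at the midpoint.} We may assume $\alpha_m(t)>2$, since otherwise $\eps\gg1$ and (\ref{packing}) suffices. If $\gamma$ is counted by $N$, write $\gamma=y_0z_0$ with
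$$y_0=\kappa_\gamma a_{j(\gamma)/2},\qquad z_0=a_{j(\gamma)/2}\kappa'_\gamma.$$
Then $\theta(z_0,y_0)=\theta(\gamma,\gamma)$, so $(y_0,z_0)\in E(1)$. By (\ref{thicken}) there is a constant $C_1$ with $(y,y^{-1}\gamma)\in E(C_1)$ for all $y\in y_0U$. Hence
\begin{equation}\label{unfold}
N\vol U\le\int_G|\{\gamma\in\Lambda\;|\;(y,y^{-1}\gamma)\in E(C_1)\}|\,dy=\int_{\Lambda\backslash G}N(x)\,dx,
\end{equation}
where $N(x)=|E(C_1)\cap(\Lambda x\times x^{-1}\Lambda)|$.

\emph{Counting for a fixed midpoint.} Put $M(x)=|\Lambda\cap xU^2x^{-1}|$. For each $y\in\Lambda x$, the set $yU^2$ contains exactly $M(x)$ points of $\Lambda x$. This has two consequences, as $y$ ranges over $\Lambda x$:
\begin{enumerate}
\item[(i)] each point of $G$ lies in at most $M(x)$ of the sets $yU$;
\item[(ii)] each point of $\Lambda xU$ lies in at least $M(x)$ of the sets $yU^3$.
\end{enumerate}
By inversion, the same holds for the sets $Uz$ and $U^3z$ with $z\in x^{-1}\Lambda$. From (i) and (\ref{thicken}) we get, for a constant $C_2$,
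$$N(x)\ll M(x)^2\vol\big(E(C_2)\cap(\Lambda xU\times Ux^{-1}\Lambda)\big).$$
Let $S=S(t/2,C_2)$, so that $\vol S\asymp e^{\rho(t)}$. By (ii) and (\ref{packing}), applied at $t/2$ and at $t^*/2$, both $\Lambda xU\cap S$ and $Ux^{-1}\Lambda\cap S$ have volume $O(e^{\rho(t)}/M(x))$. Push Haar measure on these two sets forward by $v$ and $v'$ respectively. The results are $(\vol S)f\nu$ and $(\vol S)f'\nu$, where $f,f'$ take values in $[0,1]$ and have integrals $O(1/M(x))$. Lemma~\ref{incidence}(b) gives
\begin{equation}\label{fixedx}
N(x)\ll\eps\,e^{2\rho(t)}M(x)^{1-\eta}.
\end{equation}

\emph{Integrating over the midpoint.} By reduction theory \cite{BH}, $\Lambda\backslash G$ is covered by the points $x=ua_r\kappa$, where $u$ is upper unipotent with bounded entries, all $\alpha_p(r)\ge-1$, and $\kappa\in K$. Haar measure is $e^{-2\rho(r)}du\,dr\,d\kappa$. Since $a_r^{-1}x$ is bounded, the $(i,l)$ entry of a matrix in $xU^2x^{-1}$ is $O(e^{r_i-r_l})$. Counting integer entries gives $M(x)\ll e^{2\rho(r)}$. By (\ref{unfold}) and (\ref{fixedx}),
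$$N\ll\eps\,e^{2\rho(t)}\int e^{-2\eta\rho(r)}\,dr,$$
where we need only integrate over those $r$ for which some $N(x)$ is nonzero. For $n\ge3$ the integral converges, because $\rho$ is a positive combination of the $\alpha_p$.

For $n=2$, the lattice of row vectors $\ZZ^2x$ contains a vector of length $e^{-\alpha_1(r)/2}$. If $N(x)\ne0$, this lattice equals $\ZZ^2y$ with $y\in S(t/2,C_1)$, so its nonzero vectors have length $\gg e^{-\alpha_1(t)/4}$. Thus $\alpha_1(r)\le\alpha_1(t)/2+O(1)$, and the integral is $O(1+\alpha_1(t))$.
\end{proof}

\section{Non-real eigenvalues}\label{nonreal}

We now prove the lower bound in Theorem~\ref{sharp}. For $n=2$, consider the matrices
$$\begin{pmatrix}1-rab&ra^2\\-rb^2&1+rab\end{pmatrix},\qquad a,b,r\ge1,\quad\gcd(a,b)=1.$$
They are distinct and unipotent, and have norm at most $1+r(a^2+b^2)$. So $B_{X,X}$, which has $\asymp X^2$ elements, contains $\gg X\log X$ of them. By Lemma~\ref{thin}, no tuple containing one is Anosov. For $n\ge3$ we use the following count instead.

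\begin{prop}\label{lower}
Let $n\ge3$, and let $J\subset\{1,\dots,m\}$ contain no two consecutive integers. Consider the $\gamma\in B_{X,Y}$ such that $|\lambda_1|>1$ and, for every $p\in J$, the eigenvalues $\lambda_p,\lambda_{p+1}$ are non-real and conjugate. Their proportion is $\gg1$ if $m\notin J$, and $\gg R^{-1/2}$ if $m\in J$.
\end{prop}

Apply this to $g_1$ with $J$ the set of $p\le m$ having the parity of $m$, and to $g_2$ with the complementary set. With probability $\gg R^{-1/2}$, for each $p\le m$ one of $g_1,g_2$ has $|\lambda_p|=|\lambda_{p+1}|$. By Lemma~\ref{thin} and the symmetry $p\leftrightarrow n-p$, the tuple is then not Anosov. This proves Theorem~\ref{sharp}.

To prove the proposition, partition $\{1,\dots,n\}$ into the blocks $\{p,p+1\}$, $p\in J$, and singletons. Let $L\subset G$ be the block diagonal subgroup, and let $N^+$, $N^-$ be the block upper and lower unipotent subgroups. Let $b\in L$ be the rotation by $\pi/2$ on each block of size two and the identity on the others. Fix a bounded neighborhood $\mathcal O$ of $1$ so small that, for $\ell\in\mathcal O\cap L$:
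\begin{itemize}
\item all eigenvalues of $\ell b$ have modulus in $(e^{-1/2},e^{1/2})$;
\item each $2\times2$ block of $\ell b$ has non-real eigenvalues, and its fixed point in the hyperbolic plane is within distance $1$ of $i$.
\end{itemize}
We need the following form of the standard closing lemma.

\begin{lemma}\label{closing}
There are $C_0\ge1$ and a neighborhood $W$ of $1$ with the following property. Let $A=a_tb$, where $\alpha_p(t)=0$ for $p\in J$ and $\alpha_p(t)\ge C_0$ for all other $p$. Then every element of $WAW$ equals $y\ell Ay^{-1}$ for some $y\in\mathcal O$ and $\ell\in\mathcal O\cap L$.
\end{lemma}

\begin{proof}
After conjugating by an element of $W$, the given element is $uA$ with $u\in W^2$. Every $g$ near $1$ factors uniquely and smoothly in $N^-LN^+$, with each factor $1+O(\|g-1\|)$. Conjugation by $A$ on $N^-$, and by $A^{-1}$ on $N^+$, multiplies the distance to $1$ by $O(e^{-C_0})$. Take $C_0$ large, then $\eps$ small, and then $W$ small.

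The map that sends $x$ to the $N^-$-factor of $uAxA^{-1}$ takes the convex set $\{x\in N^-\;|\;\|x-1\|\le\eps\}$ into itself. By Brouwer's theorem it has a fixed point $x$. Thus $x^{-1}uAx=\ell x^+A$, where $\ell\in L$ and $x^+\in N^+$ are $1+O(\eps)$. In the same way, $z\mapsto A^{-1}(x^+)^{-1}\ell^{-1}z\ell A$ has a fixed point $z\in N^+$ with $\|z-1\|\le\eps$. For this point, $z^{-1}(\ell x^+A)z=\ell A$.
\end{proof}

We also use the following case of quantitative nondivergence, combined with Mahler's compactness criterion.

\begin{thm}[Kleinbock--Margulis {\cite[Theorem 5.2, Proposition 3.2]{KM}}]\label{km}
For each $c>0$ there is a compact set $Q\subset G$ with the following property. Let $\phi:\RR\to G$ have entries that are polynomials of degree at most $1$. Suppose that $\max_{0\le r\le1}\|\phi(r)\xi\|\ge c$ for all nonzero $\xi\in\bigwedge^i\ZZ^n$ and all $1\le i\le n$. Then $\phi(r)^{-1}\in\Lambda Q$ for a set of $r\in[0,1]$ of measure at least $1/2$.
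\end{thm}

\begin{proof}[Proof of Proposition~\ref{lower}]
It is enough to find the required number of elements in $B_{CX,CY}$ for some constant $C$. Indeed, we can then replace $(X,Y)$ by $(X^a,Y^a)$ with $a=1-\log C/\log X$, which changes $\tau$ and $\log R$ by $O(1)$.

If $m\notin J$, put $\tau'=\tau$. If $m\in J$, obtain $\tau'$ from $\tau$ by replacing $\tau_m$ and $\tau_{m+1}$ by their average. By (\ref{gaps}), $\tau'\in\mathfrak a^+$ and $\alpha_p(\tau')=0$ for $p\in J$. Define $t=\tau'+O(1)$ by adding $C_0$ to $\alpha_p(\tau')$ for each $p\notin J$, and put $A=a_tb$.

Since $m+1<n$, we have $t_n=-\log Y+O(1)$, so $t$ is large. Lemmas~\ref{mixing} and~\ref{closing} give $\gg e^{2\rho(\tau')}$ elements
$$\gamma_0=y\ell Ay^{-1}\in\Lambda,\qquad y\in\mathcal O,\quad\ell\in\mathcal O\cap L.$$
As $a_t$ is central in $L$, the choice of $\mathcal O$ puts the eigenvalues of the different blocks of $\ell A$ in disjoint annuli, which do not depend on $\ell$ and are ordered like the blocks. So $\gamma_0$ has eigenvalues of the required kind. If $m\notin J$, then $j(\gamma_0)=\tau+O(1)$, and Lemma~\ref{cover} finishes the proof.

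Suppose $m\in J$, so that $e^{2\rho(\tau')}=R^{-1}e^{2\rho(\tau)}$. We gain a factor $R^{1/2}$ by conjugating. Let $h_r\in L$ be the identity outside the block $\{m,m+1\}$, and on that block let
$$h_r^{-1}=\begin{pmatrix}R^{1/4}&-rR^{1/4}\\0&R^{-1/4}\end{pmatrix}.$$
Under this copy of $\SL_2(\RR)$, each $\bigwedge^i\RR^n$ is an orthogonal sum of trivial and standard representations. Looking at the first row and using $R\geq1$, we get $\|h_0^{-1}\xi\|^2+\|h_1^{-1}\xi\|^2\gg\|\xi\|^2$. Hence Theorem~\ref{km} applies to $\phi(r)=(yh_r)^{-1}$, with $Q$ independent of $y$ and $R$. For a set of $r\in[0,1]$ of measure at least $1/2$ we can write
$$yh_r=\lambda q,\qquad\lambda\in\Lambda,\quad q\in Q.$$
If $r$ and $r'$ give the same $\lambda$, then $h_r^{-1}h_{r'}\in Q^{-1}Q$. This matrix has an entry $R^{1/2}(r'-r)$, so $|r-r'|\ll R^{-1/2}$. Each $\gamma_0$ therefore yields $\gg R^{1/2}$ different $\lambda$. Put
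$$\gamma=\lambda^{-1}\gamma_0\lambda=q\,(h_r^{-1}\ell Ah_r)\,q^{-1}.$$
The $\{m,m+1\}$ block of $h_r^{-1}\ell Ah_r$ has norm $\ll R^{1/2}e^{t_m}\ll e^{\tau_m}\le X$. Its inverse has norm $\ll R^{1/2}e^{-t_m}\ll e^{-\tau_{m+1}}\le Y$. The other blocks are those of $\ell A$. So $\gamma\in B_{CX,CY}$ for a constant $C$.

It remains to show that each $\gamma$ comes from $O(1)$ pairs $(\gamma_0,\lambda)$. Mark the data of a second such pair with primes. The element $d=q^{-1}q'\in Q^{-1}Q$ conjugates $h_{r'}^{-1}\ell'Ah_{r'}$ to $h_r^{-1}\ell Ah_r$. Since the annuli are disjoint, $d\in L$. Then $z=h_rdh_{r'}^{-1}\in L$ conjugates $\ell'b$ to $\ell b$. Outside $\{m,m+1\}$ the blocks of $z$ are those of $d$, so they are bounded. The remaining block has the same determinant as the corresponding block of $d$. It also carries one point within distance $1$ of $i$ to another such point, so it is bounded as well. Thus $\lambda\lambda'^{-1}=yzy'^{-1}$ is bounded. This leaves $O(1)$ choices for $\lambda'$, and $\lambda'$ determines $\gamma_0'$.
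\end{proof}

\section{Subgroups of $\SL_3(\ZZ)$}\label{sl3}

Here we prove Theorem~\ref{three}. Say that an element of $\SL_3(\RR)$ is of \emph{complex type} if it has a non-real eigenvalue of modulus greater than $1$. By Proposition~\ref{lower} with $J=\{1\}$, a proportion $\gg\Delta$ of $B_{X,Y}$ is of complex type. We combine this with the following result.

\begin{thm}[Dey--Hurtado {\cite[Theorem 1.4]{DH}}]\label{dh}
A Zariski dense subgroup of $\SL_3(\ZZ)$ that contains an element of infinite order with a non-real eigenvalue acts minimally on the flag manifold.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{three}(a)]
Fix $g_1\in\Lambda$ of complex type. By Theorem~\ref{dh} it is enough to show that most $g_2$ give a Zariski dense group, uniformly in $g_1$. We argue as Prasad and Rapinchuk do in \cite{PR}.

The real eigenvalue of $g_1$ lies in $(0,1)$, so the characteristic polynomial is irreducible, with Galois group $S_3$. The maximal torus $Z$ containing $g_1$ thus has no proper nontrivial $\QQ$-subtorus, and it lies in the Zariski closure $H$ of $\langle g_1,g_2\rangle$. The Galois group permutes the six roots of $Z$ transitively, so either $H=\SL_3$ or $H^0=Z$. In the second case $g_2$ induces an automorphism of the non-Galois cubic field $\QQ[g_1]$. This automorphism is trivial, so $g_2\in\QQ[g_1]$. A three-dimensional space of matrices contains $O(X^3)$ integer matrices of norm at most $X$, whereas $|B_{X,Y}|\asymp X^2Y^2\ge X^4$.
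\end{proof}

When $Y=X^2$ we have $\Delta=1$, so both generators are of complex type with probability $\gg1$. Part (b) therefore follows from the next lemma.

\begin{lemma}
Every pair of elements of complex type is a limit of pairs $(g,h)$ in $\SL_3(\RR)$ with $(g^lh^{-l})^3=1$ for some $l\ge1$.
\end{lemma}

\begin{proof}
The two elements belong to families
$$g=aA(\phi)+a^{-2}P,\qquad h=bB(\psi)+b^{-2}Q,\qquad a,b>1.$$
Here $P,Q$ are the spectral projections to the real eigenlines. The maps $A(\phi),B(\psi)$ vanish on these lines and are conjugate to rotations by $\phi,\psi$ on the invariant planes. After a small conjugation of $h$, we may assume that $c=1-\tr(PQ)$ is nonzero. Put $w=g^lh^{-l}$. As $l\to\infty$, uniformly in $\phi$ and $\psi$,
$$\frac{\tr w}{a^lb^{2l}}=\tr(A(l\phi)Q)+o(1),\qquad
\frac{\tr w^{-1}}{b^la^{2l}}=\tr(B(l\psi)P)+o(1).$$
For integers $r$ we have $\tr(A(r\pi)Q)=\tr(B(r\pi)P)=(-1)^rc$. Take $l$ large, and take the square of the grid $(\pi/l)\ZZ^2$ that contains the original angles $(\phi,\psi)$. Then $\tr w$ has opposite signs on its two vertical sides, and $\tr w^{-1}$ has opposite signs on its two horizontal sides. By the Poincar\'e--Miranda theorem, both traces vanish at some point of the square. There the characteristic polynomial of $w$ is $x^3-1$, so $w^3=1$.
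\end{proof}

\section{Directions for further study}\label{future}

The main open problem is still the usual Euclidean ball for $n\ge3$, and more generally the range where $R$ stays bounded. Theorem~\ref{sharp} shows that Anosov subgroups cannot settle it.

Two smaller gaps remain in our estimates. The upper and lower bounds in Theorem~\ref{sharp} match for fixed $k$, but not when $k$ grows. Also, the exponent $c$ for Zariski density in Theorem~\ref{main} is small, and we do not know whether $O(X^{-c})$ can be replaced there by $O(\Delta)$.

Finally, it would be interesting to find the analogue of $\Delta$ for lattices in other semisimple groups. The first step would be to find the right form of Lemma~\ref{incidence} for their flag manifolds.

\end{document}
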